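\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}
\DeclareMathOperator{\MP}{mp}
\DeclareMathOperator{\diam}{diam}
\newcommand{\problem}[3]{\par\medskip\noindent\fbox{%
\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule}
\textsc{#1} problem
\begin{itemize}
\item \textbf{Input:} #2
\item \textbf{Question:} #3
\end{itemize}
\end{minipage}}\par\medskip}

\title{A Simpler Proof of the Hardness of Multipacking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of vertices of an undirected graph is a \emph{multipacking} if no ball of
integer radius $r\ge1$ holds more than $r$ of them. In the \textsc{Multipacking}
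problem, one has to decide whether some multipacking has $k$ or more vertices.

Das, Islam, and Lokshtanov [ESA 2026] proved that this problem is NP-complete and
W[2]-hard, and that it has no $f(k)n^{o(k)}$-time algorithm under the Exponential
Time Hypothesis. With five further reductions, each verified separately, they
obtained NP-completeness on five graph classes and W[2]-hardness on three of them.

In this paper, we prove their main theorem by two distance estimates and one
triangle inequality, with no case analysis of the centers of balls. The same
argument gives a single lemma that covers all five classes without structure
theorems, and it adds W[2]-hardness for regular graphs and CONV graphs. We also
derive their $O(1.53^n)$ running time from one recurrence in place of five
branching cases.
\end{abstract}

\noindent\textbf{Keywords:} Multipacking, Total domination, NP-completeness,
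Parameterized complexity, Exact exponential algorithms

\section{Introduction}\label{sec:intro}

The study of multipackings goes back to Brewster, Mynhardt, and
Teshima~\cite{BMT,Teshima}. For a vertex $v$ of a graph $G=(V,E)$, the \emph{ball}
$N_r[v]$ consists of the vertices $u$ whose distance $d(u,v)$ from $v$ is at most
$r$. We call $M\subseteq V$ a \emph{multipacking} when $|N_r[v]\cap M|\le r$ holds
for all $v\in V$ and all integers $r\ge1$. The size of a largest such set is
written $\MP(G)$.

\problem{Multipacking}{An undirected graph $G$ and a positive integer $k$.}
{Is $\MP(G)\ge k$?}

The dual problem, broadcast domination, can be solved in polynomial
time~\cite{HL}. \textsc{Multipacking} itself has a polynomial-time algorithm on
strongly chordal graphs~\cite{BMY} and a $(2+o(1))$-approximation on all
graphs~\cite{BBF}. Foucaud, Gras, Perez, and Sikora~\cite{FGPS} proved that its
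directed version is NP-complete and W[1]-hard. The undirected case was settled by
Das, Islam, and Lokshtanov~\cite{DIL}, whose proofs are the only earlier ones we
know.

\medskip
\noindent\textbf{Our Contributions.}
We first give a simpler proof of the main theorem of~\cite{DIL}. Throughout, $n$
is the number of vertices, the parameter is $k$, and $f$ is any computable
function.

\begin{theorem}[\cite{DIL}]\label{thm:main}
\textsc{Multipacking} is NP-complete and W[2]-hard. If the Exponential Time
Hypothesis (ETH) holds, it cannot be solved in time $f(k)n^{o(k)}$.\footnote{ETH
asserts that \textsc{3-SAT} on $N$ variables has no $2^{o(N)}$-time algorithm. A
refutation has recently been announced~\cite{OpenAI}; see also~\cite{AfterETH}.
We make no use of it. We prove unconditionally that an $f(k)n^{o(k)}$-time
algorithm for \textsc{Multipacking} would give such an algorithm for
\textsc{Dominating Set}.}
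\end{theorem}

The proof in~\cite[Section~3]{DIL} encodes \textsc{Hitting Set} by a clique of
sets and a pendant path for each element. It then treats three ranges of radii
and examines each type of vertex as a possible center. We use only the complement
of a graph, with a path attached to every vertex. This construction and its
relation to total domination are also due to Das, Islam, and Lokshtanov, who
apply them to planar inputs in~\cite[Section~4.5]{DIL}. Our contribution is to
observe that this graph gives all of Theorem~\ref{thm:main}, and to verify it
uniformly: a ball with two chosen vertices has radius at least $k-1$, and a ball
with all $k$ has radius at least $k$, wherever its center lies.

The original proof is already short, so the saving for Theorem~\ref{thm:main}
alone is modest. It is much larger for the subclasses. Our verification never
looks inside the attached paths, so it can be done once for arbitrary attached
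graphs. This gives the next theorem.

\begin{theorem}\label{thm:classes}
All three conclusions of Theorem~\ref{thm:main} hold on each of these classes:
\begin{itemize}
\item graphs that are simultaneously chordal, $\frac12$-hyperbolic, and CONV,
\item bipartite graphs,
\item line graphs of bipartite graphs, and hence claw-free graphs, and
\item regular graphs.
\end{itemize}
\end{theorem}

This contains Theorem~2 of~\cite{DIL}, which claims only NP-completeness for
regular and CONV graphs. The proof there uses a characterization of
$\frac12$-hyperbolic chordal graphs~\cite{BKM}, convex representations of
co-planar graphs~\cite{KK98}, the realization of degree sequences, and the
hardness of total domination on cubic graphs and on planar graphs. We need none
of these.

Finally, we simplify the proof of the algorithmic result of~\cite{DIL}.

\begin{theorem}[\cite{DIL}]\label{thm:alg}
A maximum multipacking can be found in time $O(1.53^n)$.
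\end{theorem}

Following~\cite{DIL}, we pass to a spanning tree and cut off a subtree of height
two. Junosza-Szaniawski and Rz\k{a}\.zewski~\cite{JR} had earlier bounded the
number of $2$-packings of a connected graph, a larger family, by $O(1.5399^n)$.
Our new step is a count that does not depend on the shape of the subtree. It
replaces the five cases of~\cite{DIL} and their formula for the number of
multipackings of a spider.

\medskip
\noindent\textbf{Organisation:}
Section~\ref{sec:prelim} fixes terminology and the source problem.
Sections~\ref{sec:main}, \ref{sec:classes}, and~\ref{sec:alg} prove
Theorems~\ref{thm:main}, \ref{thm:classes}, and~\ref{thm:alg}, respectively.
Section~\ref{sec:conclusion} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and vertices in different components are at
distance $\infty$. We write $G^c$ for the complement of $G$. The \emph{depth} of
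a connected rooted graph is the largest distance of a vertex from the root. To
\emph{attach} it at a vertex $u$ of another graph is to take a new copy and
identify its root with $u$. This preserves the distances between old vertices.
Paths are rooted at an end. Every subset of a multipacking is a multipacking.

A graph is \emph{chordal} if it has no induced cycle of length at least $4$,
\emph{claw-free} if it has no induced $K_{1,3}$, and \emph{CONV} if it is an
intersection graph of convex sets in the plane. A connected graph is
\emph{$\frac12$-hyperbolic} if, for all vertices $a,b,x,y$, the largest two of
\begin{equation}\label{eq:sums}
d(a,b)+d(x,y),\qquad d(a,x)+d(b,y),\qquad d(a,y)+d(b,x)
\end{equation}
differ by at most $1$.

A set $D$ of vertices is \emph{dominating} if every vertex outside $D$ has a
neighbor in $D$. It is \emph{total dominating} if every vertex has a neighbor in
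$D$. The least sizes of such sets are $\gamma(G)$ and $\gamma_t(G)$, where
$\gamma_t(G)=\infty$ if no total dominating set exists.

The only external results we use concern \textsc{Dominating Set}, which asks
whether $\gamma(G)\le k$. It is NP-hard~\cite{GJ}, it is W[2]-hard~\cite{DF}, and
under ETH it has no $f(k)n^{o(k)}$-time algorithm (\cite{CHKX}; see
also~\cite[Chapter~14]{Cygan}). Call a problem \emph{domination-hard} if
\textsc{Dominating Set} reduces to it in polynomial time with new parameter
$O(k)$. Such a problem inherits all three lower bounds. The following example is
folklore.

\problem{Total Dominating Set}
{A graph $G=(V,E)$ and an integer $k$ with $2\le k\le|V|$.}
{Is $\gamma_t(G)\le k$?}

\begin{lemma}\label{lem:tds}
\textsc{Total Dominating Set} is domination-hard.
\end{lemma}

\begin{proof}
Given $G_0$ and $1\le k_0\le|V(G_0)|$, build $G$ on two copies of $V(G_0)$,
joining $u$ in the first to $v$ in the second when $d_{G_0}(u,v)\le1$. A set is
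total dominating in $G$ exactly when its part in each copy dominates $G_0$. So
$\gamma_t(G)=2\gamma(G_0)$, and we take $k=2k_0$.
\end{proof}

\section{Hardness on general graphs (Proof of Theorem~\ref{thm:main})}
\label{sec:main}

\textsc{Multipacking} belongs to NP, as only the balls of radius at most $n$ need
to be checked. Theorem~\ref{thm:main} therefore follows from the next lemma.

\begin{lemma}\label{lem:main}
\textsc{Multipacking} is domination-hard.
\end{lemma}

\begin{proof}
Let $(G,k)$ be an instance of \textsc{Total Dominating Set}, with $G=(V,E)$. Form
$G'$ from $G^c$ by attaching, at each $u\in V$, a path $P_u$ with $k-2$ edges and
far end $t_u$. With distances taken in $G'$, all $u,v\in V$ satisfy
\begin{equation}\label{eq:key}
uv\in E\iff d(u,v)\ge2.
\end{equation}
We show that $\MP(G')\ge k$ if and only if $\gamma_t(G)\le k$.

\smallskip
\textsf{(If part)} Enlarge a minimum total dominating set of $G$ to a set $D$ of
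exactly $k$ vertices, and let $M=\{t_u:u\in D\}$. Two vertices of $M$ are at
distance at least $2(k-2)+1$, so a ball containing two of them has radius at
least $k-1$. A ball containing all $k$ has radius at least $k$: its center lies
on some $P_v$, there is $u\in D$ with $uv\in E$, and by~\eqref{eq:key} the center
is at distance at least $2+(k-2)$ from $t_u$. Hence $M$ is a multipacking.

\smallskip
\textsf{(Only-if part)} Let $M$ be a multipacking of size $k$, and let $D$
consist of the at most $k$ vertices $u$ for which $P_u$ meets $M$. For any
$v\in V$, the ball $N_{k-1}[v]$ misses some vertex of $M$, say one on $P_u$. Then
$u\in D$ and $d(u,v)\ge k-(k-2)=2$, so $uv\in E$ by~\eqref{eq:key}. Hence $D$ is
total dominating.
\end{proof}

\section{Hardness on subclasses (Proof of Theorem~\ref{thm:classes})}
\label{sec:classes}

We begin with the general form of the preceding argument. Call a set of vertices
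of a graph $H$ \emph{$\rho$-wide} if no ball of radius $\rho$ in $H$ contains it.

\begin{lemma}\label{lem:attach}
Let $H$ be a graph, let $U\subseteq V(H)$, and let $1\le\rho<k\le|U|$ be
integers. Suppose that $\diam(H)<k$ and that distinct vertices of $U$ are at
distance at least $2\rho-1$. Form $G'$ by attaching, at each $u\in U$, any
connected rooted graph $T_u$ of depth $\ell=k-1-\rho$. Then $\MP(G')\ge k$ if and
only if $U$ has a subset of size at most $k$ that is $\rho$-wide in $H$.
\end{lemma}

\begin{proof}
\textsf{(If part)} Enlarge the subset to a $\rho$-wide set $D\subseteq U$ of size
$k$. For each $u\in D$, choose $t_u$ in $T_u$ at distance $\ell$ from $u$. Two
chosen vertices are at distance at least $2\ell+2\rho-1=2k-3$, so a ball
containing both has radius at least $k-1$. Given any vertex $x$, let $v$ be the
vertex of $H$ nearest to it. Some $u\in D$ has $d(v,u)\ge\rho+1$, and then
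$d(x,t_u)\ge\rho+1+\ell=k$. So a ball containing all $k$ chosen vertices has
radius at least $k$, and they form a multipacking.

\smallskip
\textsf{(Only-if part)} Let $M$ be a multipacking of size $k$, and let $D$
consist of the at most $k$ vertices $u\in U$ for which $T_u$ meets $M$. For any
$v\in V(H)$, some $y\in M$ has $d(v,y)\ge k$. Since $\diam(H)<k$, this $y$ lies
in some $T_u$. Then $u\in D$ and $d(v,u)\ge k-\ell>\rho$. Hence $D$ is
$\rho$-wide.
\end{proof}

For the rest of the section, fix an instance $(G,k)$ of \textsc{Total Dominating
Set}, with $G=(V,E)$. After adding two $K_2$ components to $G$ and increasing $k$
by $4$, we may assume that $k\ge5$ and $\gamma_t(G)>2$. Each construction below
takes polynomial time and keeps $k$ unchanged.

Let $B$ be the bipartite graph with sides $V$ and $V'=\{v':v\in V\}$ in which $u$
is adjacent to $v'$ exactly when $uv\notin E$. It has two properties.
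\begin{enumerate}
\item[(B1)] A set $D\subseteq V$ is total dominating in $G$ if and only if it is
contained in the neighborhood $N_B(v')$ of no $v'\in V'$.
\item[(B2)] Each $v'$ is adjacent to $v$, and any two vertices of $V$ have a
common neighbor.
\end{enumerate}
The last assertion follows from (B1) and $\gamma_t(G)>2$. In
Sections~\ref{sec:bip}--\ref{sec:claw}, the set $U$ is (a copy of) $V$, and the
intersections of $U$ with the balls of radius $\rho$ are exactly the sets $\{v\}$
and $N_B(v')$ for $v\in V$. As $\{v\}\subseteq N_B(v')$, property (B1) then says
that the $\rho$-wide subsets of $U$ are the total dominating sets of $G$.

\subsection{Bipartite graphs}\label{sec:bip}

\begin{lemma}\label{lem:bip}
\textsc{Multipacking} is domination-hard on bipartite graphs.
\end{lemma}

\begin{proof}
By (B2), $\diam(B)\le4<k$. The balls of radius $1$ around $v$ and $v'$ meet $V$
in $\{v\}$ and $N_B(v')$. Apply Lemma~\ref{lem:attach} with $H=B$, $U=V$,
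$\rho=1$, and paths $T_u$. Attaching paths keeps the graph bipartite.
\end{proof}

\subsection{\texorpdfstring{Chordal $\cap$ $\frac12$-hyperbolic $\cap$ CONV
graphs}{Chordal, 1/2-hyperbolic, CONV graphs}}

\begin{lemma}\label{lem:chordal}
\textsc{Multipacking} is domination-hard on graphs that are simultaneously
chordal, $\frac12$-hyperbolic, and CONV.
\end{lemma}

\begin{proof}
Let $H$ be $B$ with $V'$ made into a clique. The balls of radius $1$ meet $V$ in
the same sets as before, and $\diam(H)\le2$ by (B2). Apply
Lemma~\ref{lem:attach} with $U=V$, $\rho=1$, and paths $T_u$. It remains to check
that the resulting graph $G'$ lies in the class.

\begin{claim}
$G'$ is chordal and $\frac12$-hyperbolic.
\end{claim}

\begin{claimproof}
An induced cycle of length at least $4$ would lie in $H$ and meet the clique $V'$
in at most one vertex or in two consecutive vertices. It would thus have an edge
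inside the independent set $V$. So $G'$ is chordal.

In any connected graph, if two of $a,b,x,y$ coincide, the largest two sums
in~\eqref{eq:sums} are equal by the triangle inequality. For distinct vertices of
$H$ the sums lie in $\{2,3,4\}$, so a violation requires the values $4,2,2$.
These describe an induced $4$-cycle, so $H$ is $\frac12$-hyperbolic. Adding a
leaf preserves this property: among four distinct vertices, replacing the leaf by
its neighbor lowers all three sums by $1$.
\end{claimproof}

Chordal graphs are known to be intersection graphs of convex polygons inscribed
in a circle (see~\cite{KK97}), which implies the next claim. We give a direct
representation in the same spirit.

\begin{claim}
$G'$ is CONV.
\end{claim}

\begin{claimproof}
Choose distinct unit vectors $p_u\in\mathbb R^2$ for $u\in V$. Represent the
$i$th vertex of $T_u$, with $u$ first, by the segment from $ip_u$ to $(i+1)p_u$.
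Represent $v'$ by the convex hull of the origin and the points $p_u$ with
$u\in N_B(v')$. Two segments meet exactly when their vertices are consecutive on
a path. The hulls share the origin and lie in the unit disc. A hull can therefore
meet a segment only at some $p_u$, and it contains this extreme point of the disc
exactly when $u\in N_B(v')$.
\end{claimproof}

The two claims complete the proof.
\end{proof}

\subsection{Claw-free graphs}\label{sec:claw}

Line graphs are claw-free, because among three edges that meet a given edge, two
meet it at the same end.

\begin{lemma}\label{lem:claw}
\textsc{Multipacking} is domination-hard on line graphs of bipartite graphs.
\end{lemma}

\begin{proof}
Add to $B$ a pendant edge $e_u$ at each $u\in V$. Let $H$ be the line graph of
the result, and let $U=\{e_u:u\in V\}$. The distance in $H$ between two distinct
edges is one more than the least distance between their ends. Every edge has an
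end in $V$, so (B2) gives $\diam(H)\le3$ and $d_H(e_u,e_w)=3$ for $u\ne w$. Thus
the ball of radius $2$ around $e_v$ meets $U$ in $\{e_v\}$. The ball of radius
$2$ around an edge $wv'$ meets $U$ in $\{e_u:u\in N_B(v')\}$, and every $v'$ lies
on some edge.

Apply Lemma~\ref{lem:attach} with $\rho=2$ and paths $T_u$. The resulting graph
is the line graph of the bipartite graph built in Lemma~\ref{lem:bip}.
\end{proof}

\subsection{Regular graphs}

We use the standard \emph{balloon} gadget (see, e.g.,~\cite{OW}). For odd
$\Delta\ge3$, delete from $K_{\Delta+2}$ two edges $za,zb$ and a perfect matching
of the other $\Delta-1$ vertices. The root $z$ now has degree $\Delta-1$, all
other degrees are $\Delta$, and the depth is $2$.

\begin{lemma}\label{lem:regular}
\textsc{Multipacking} is domination-hard on regular graphs.
\end{lemma}

\begin{proof}
Let $H=G^c$, $U=V$, and $\rho=1$. As in~\eqref{eq:key}, $uv\in E$ exactly when
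$d_H(u,v)\ge2$, so the $1$-wide sets are the total dominating sets of $G$. In
particular no pair is $1$-wide, and hence $\diam(H)\le2$.

Attach a path with $k-5$ edges at every vertex of $H$. Let $\Delta$ be the least
odd integer greater than $|V|$, so that all degrees are below $\Delta$. Join each
vertex $x$ of this graph by edges to the roots of $\Delta-\deg(x)\ge1$ new
balloons. The result is $\Delta$-regular, and the graph now attached at each
$u\in V$ has depth exactly $(k-5)+1+2=k-2$. So Lemma~\ref{lem:attach} applies.
\end{proof}

Together with membership in NP, Lemmas~\ref{lem:bip}--\ref{lem:regular} prove
Theorem~\ref{thm:classes}.

\section{The exact algorithm (Proof of Theorem~\ref{thm:alg})}\label{sec:alg}

Two vertices at distance at most $2$ lie in a common ball of radius $1$, so no
multipacking contains both. Also, a multipacking restricts to a multipacking of
any subgraph, since distances there can only be larger. Put $\beta=1.529$.

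\begin{lemma}\label{lem:count}
A tree $T$ on $n$ vertices has at most $2\beta^n$ multipackings.
\end{lemma}

\begin{proof}
We root $T$ and use induction on $n$, allowing the empty tree. If $T$ is empty or
has depth at most $1$, it has $n+1\le2\beta^n$ multipackings. Otherwise, let $x$
be the grandparent of a deepest vertex, and let $a$ be a child of $x$. Let $A$ be
the set of children and grandchildren of $x$, and put $s=|A|\ge2$.

A multipacking $M$ with $M\cap A\subseteq\{a\}$ is a multipacking of the tree
$T-(A\setminus\{a\})$, which has $n-s+1$ vertices.

For any other multipacking $M$, the inclusion $A\subseteq N_2[x]$ gives
$x\notin M$ and $|M\cap A|\le2$. So $M\cap A$ is one of $s-1$ singletons or one
of $\binom s2$ pairs. At least $s-1$ of these pairs are impossible: each child
other than $a$ paired with $a$, and each grandchild paired with its parent. This
leaves at most $\binom s2$ choices for $M\cap A$. The rest of $M$ is a
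multipacking of the tree $T-(A\cup\{x\})$, which has $n-s-1$ vertices.

By induction, $T$ has at most $2\beta^{n-s+1}+2\binom s2\beta^{n-s-1}$
multipackings. It remains to check that
\[
\beta^2+\binom s2\le\beta^{s+1}\qquad\text{for all }s\ge2.
\]
For $s=2,3,4,5$, the left side is below $3.34$, $5.34$, $8.34$, $12.34$, and the
right side is above $3.57$, $5.46$, $8.35$, $12.77$. For $s\ge5$, passing to
$s+1$ multiplies the left side by at most $\frac{s+1}{s-1}\le\frac32<\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Components can be handled separately, so let $G$ be connected. By
Lemma~\ref{lem:count}, applied to a spanning tree, $G$ has at most $2\beta^n$
multipackings. Order the vertices and start from the empty set. For each
multipacking found, try adding each vertex that comes after all its members, and
recurse whenever the result is a multipacking. Since multipackings are closed
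under taking subsets, each one is visited exactly once, at polynomial cost. We
return a largest one, in total time $\beta^nn^{O(1)}=O(1.53^n)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

All the hardness results above rest on one fact: $k$ vertices at pairwise
distance at least $2k-3$ form a multipacking unless one ball of radius $k-1$
contains them all. Our reductions use dense graphs $H$, so they leave the
following questions from~\cite{DIL} unanswered.
\begin{enumerate}
\item Is \textsc{Multipacking} still NP-hard when the input is planar, or when
its degrees are bounded by a constant?
\item Is the problem fixed-parameter tractable with respect to treewidth?
\end{enumerate}

\end{document}
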